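\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\end{trivlist}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{The minimum length of PIR and batch codes\\ serving many requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract} PIR codes and batch codes store $s$ information symbols so that $k$ requests can be served from disjoint sets of code symbols. Their minimum length is the basic open problem for both classes. We determine it asymptotically for every fixed field $\F_q$ and all $k\ge q^{5\sqrt s}$. For linear and non-linear codes alike it equals $(1+o(1))\cdot 6k/(2+\gamma)$, where $\gamma=\min\{1,(\log_2 k)/s\}$. For even $q$ the formula already holds for $k\ge 2^{s^\varepsilon}$. We also study linear codes of fixed dimension for large $k$. If $q\ge 3$, the optimal length is within $s$ of $(2-2^{1-s})k$, while for $q=2$ the largest excess has order $2^s\log s/s$.

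\section{Introduction}

A storage system has to cope with many users who ask for data at the same time, while each server can answer only one of them. For this purpose Ishai, Kushilevitz, Ostrovsky, and Sahai introduced batch codes \cite{ikos}. In the most studied variant, $s$ information symbols are encoded into $n$ code symbols so that any $k$ requests can be answered from pairwise disjoint sets of code symbols. If this is only demanded for $k$ equal requests, one obtains the private information retrieval (PIR) codes of Fazeli, Vardy, and Yaakobi \cite{fvy}. In both cases the main problem is to find the smallest possible length $n$. Most results concern values of $k$ that are small compared to $s$, see e.g.\ \cite{asi,rao} and the overview in \cite{allsymbol}. At the other extreme, binary linear PIR codes satisfy $n\ge(2-2^{1-s})k$, and repeated simplex codes attain this bound if $2^{s-1}$ divides $k$ \cite{fvy}, even as batch codes \cite{hkrs,wkcb}. Kurz and Yaakobi determined the optimal lengths of binary linear PIR codes for $s\le 5$ and pointed out how difficult it is to improve on the lower bound given by the minimum distance \cite{ky}. For $k/s\to\infty$ that bound gives at most $(2+o(1))k$. (Functional codes, which have to serve arbitrary linear combinations, lead to a different problem, see \cite{ez,krs}.) In this paper we show that the optimal length for $k=2^{\gamma s}$ with $0<\gamma\le1$ is $(1+o(1))\cdot 6k/(2+\gamma)$. It makes no difference which finite field is used, whether the code is linear, or whether the PIR or the batch property is demanded. The formula extends to subexponential $k$, nearly down to the length of the shortest linear $3$-query locally decodable code, and below that length it fails for linear codes. For fixed $s$ we obtain finer estimates, which separate the binary field from all others.

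Section~\ref{sec_prelim} collects the definitions and the known results that we use. The asymptotic formula is Theorem~\ref{thm_main} in Section~\ref{sec_main}. Linear codes of fixed dimension are treated in Section~\ref{sec_fixed}, see Theorems~\ref{thm_plotkin}, \ref{thm_nonbinary}, and~\ref{thm_binary}. Section~\ref{sec_conclusion} lists what remains open.

\section{Preliminaries}
\label{sec_prelim}

We write $[n]=\{1,\dots,n\}$, denote the $i$th unit vector by $e_i$, and take logarithms to base $2$. Throughout we assume $s\ge2$. A \emph{code} of dimension $s$ and length $n$ is a map $c=(c_1,\dots,c_n)\colon\F_q^s\to\F_q^n$. A set $R\subseteq[n]$ is a \emph{recovery set} for $i\in[s]$ if $x_i$ is a function of the values $c_a(x)$ with $a\in R$. The code is \emph{linear} if $c_a(x)=x^\top g_a$ for some vectors $g_a\in\F_q^s$, which we call its \emph{columns}. In that case $R$ is a recovery set for $i$ iff $e_i$ is a linear combination of the $g_a$ with $a\in R$. If $R$ is minimal with respect to inclusion, then all coefficients of this combination are non-zero.

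\begin{Definition}
A code is a \emph{$k$-PIR code} if every $i\in[s]$ has $k$ pairwise disjoint recovery sets. It is a \emph{$k$-batch code} if for all $i_1,\dots,i_k\in[s]$, not necessarily distinct, there are pairwise disjoint sets $R_1,\dots,R_k$ such that $R_j$ is a recovery set for $i_j$.
\end{Definition}

In the terminology of \cite{ikos} these are primitive multiset batch codes. Let $P_q(s,k)$ and $B_q(s,k)$ be the minimum lengths of linear $k$-PIR and $k$-batch codes of dimension $s$ over $\F_q$. If non-linear codes are allowed, we write $P_q^*(s,k)$ and $B_q^*(s,k)$. Among the four numbers, $P_q^*(s,k)$ is the smallest and $B_q(s,k)$ is the largest. Juxtaposing codes shows that all of them are subadditive in $k$. If $k$ is large, then juxtaposition also turns PIR codes into batch codes at little cost.

\begin{Lemma}
\label{lemma_repeat}
For all positive integers $k$ and $\kappa$ we have $B_q(s,k)\le\left(\frac{k}{\kappa}+s\right)\cdot P_q(s,\kappa)$.
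\end{Lemma}
\begin{Proof}
Take $\lfloor k/\kappa+s\rfloor$ copies of an optimal linear $\kappa$-PIR code. If $i$ is requested $k_i$ times, reserve $\lceil k_i/\kappa\rceil$ copies for it. This is possible since $\sum_i\lceil k_i/\kappa\rceil\le k/\kappa+s$.
\end{Proof}

The \emph{cube code} over $\F_q$ is the linear code whose columns are the $2^s-1$ non-zero vectors in $\{0,1\}^s$. For $q=2$ it is the simplex code.

\begin{Lemma}
\label{lemma_cube}
The cube code is a $2^{s-1}$-batch code over every finite field.
\end{Lemma}
\begin{Proof}
For $q=2$ this is due to Wang, Kiah, Cassuto, and Bruck \cite{wkcb}, and by \cite[Theorem 2.3]{hkrs} recovery sets of size at most two suffice. Such a set consists of $e_i$, or of two vectors in $\{0,1\}^s$ that differ exactly in coordinate $i$. Hence it is a recovery set over every field.
\end{Proof}

A $k$-PIR code has minimum distance at least $k$. So the Griesmer bound \cite{griesmer} yields
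\[
  P_2(s,k)\ge G(s,k):=\sum_{i=0}^{s-1}\left\lceil k/2^i\right\rceil .
\]
Write $k=\sigma2^{s-1}-\sum_{j\in J}2^j$ with $\sigma=\lceil k/2^{s-1}\rceil$ and $J\subseteq\{0,\dots,s-2\}$. Then $\lceil k/2^i\rceil=\sigma2^{s-1-i}-\sum_{j\in J,\,j\ge i}2^{j-i}$, and summing over $i$ gives
\begin{equation}
\label{eq_griesmer}
  G(s,k)=2k-\sigma+|J|\le\left(2-2^{1-s}\right)k+s-1 .
\end{equation}

The range in which our formula holds is governed by locally decodable codes, which we use in their combinatorial form.

\begin{Definition}
A linear code of length $L$ is a \emph{$(3,\delta)$-LDC} if every $i\in[s]$ has at least $\delta L$ pairwise disjoint recovery sets of size at most three. By $L_q(s)$ we denote the minimum length of a $\left(3,\frac1{21}\right)$-LDC of dimension $s$ over $\F_q$.
\end{Definition}

Note that $L_q(s)\ge s$. The constant $\frac1{21}$ is chosen for Remark~\ref{rem_range}. A linear $3$-query locally decodable code in the usual sense, with constant error parameters, is a $(3,\delta)$-LDC for a constant $\delta>0$ \cite{gkst,kt}. So the binary codes of Efremenko give the following.

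\begin{Theorem}[\cite{efremenko}]
\label{thm_efremenko}
There is a constant $\delta>0$ such that binary $(3,\delta)$-LDCs of dimension $s$ and length $\exp\exp O\!\left(\sqrt{\log s\log\log s}\right)$ exist for all large $s$.
\end{Theorem}

In the last proof of the paper we need Talagrand's form of the theorem of Kahn, Kalai, and Linial \cite{kkl}. For $F\colon\{0,1\}^s\to\{0,1\}$ let $\Inf_i(F)$ be the proportion of the $2^{s-1}$ edges of the cube in direction $i$ along which $F$ changes its value.

\begin{Theorem}[\cite{talagrand}]
\label{thm_talagrand}
There is a constant $c_0>0$ such that every $F\colon\{0,1\}^s\to\{0,1\}$ with mean $p$ satisfies
\[
  \sum_{i\,:\,\Inf_i(F)>0}\frac{\Inf_i(F)}{\log\left(2/\Inf_i(F)\right)}\ge c_0\cdot p(1-p).
\]
\end{Theorem}

\section{Asymptotically optimal PIR and batch codes}
\label{sec_main}

In this section we set $\gamma=\min\{1,(\log k)/s\}$. A $k$-PIR code of length well below $3k$ needs many recovery sets of size two, so we start by bounding their number. For binary linear codes the bound $\frac n2\log n$ is due to Goldreich, Karloff, Schulman, and Trevisan \cite{gkst}. Bounds of the same order are known for linear codes over any field \cite{ds} and for non-linear codes \cite{kdw}, but we need the exact constant $\frac12$. The first step of our proof uses the information bound of Katz and Trevisan \cite{kt}, and the last step adapts the entropy proof in \cite{gkst}. The idea of identifying code symbols that determine each other once a part of the message is known also appears in \cite{sunjafar}.

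\begin{Lemma}
\label{lemma_pairs}
Consider an arbitrary code of dimension $s$ and length $n$ over $\F_q$. For each $i\in[s]$ let $\cP_i$ be a set of pairwise disjoint recovery sets of size two for $i$. Then
\[
  \sum_{i=1}^s|\cP_i|\le\frac n2\log n+\left(q^2\log q+1\right)n .
\]
\end{Lemma}
\begin{Proof}
Let $X$ be uniformly distributed on $\F_q^s$ and put $Y_a=c_a(X)$. Since the $X_i$ are independent, the chain rule for mutual information gives
\begin{equation}
\label{eq_information}
  \sum_{i=1}^s I(Y_a;X_i)\le\sum_{i=1}^s I(Y_a;X_i\mid X_1,\dots,X_{i-1})=H(Y_a)\le\log q
\end{equation}
for every $a\in[n]$. For each $i$ and each $\{a,b\}\in\cP_i$ we fix a map $T\colon\F_q^2\to\F_q$ with $x_i=T(c_a(x),c_b(x))$ for all $x$. We discard two kinds of pairs.

First, we discard the pair if $T$ is not a Latin square. After possibly exchanging $a$ and $b$, there are then $\alpha,v\in\F_q$ with $T(\alpha,\beta)\ne v$ for all $\beta$. So $X_i=v$ implies $Y_a\ne\alpha$, and hence
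\[
  H(Y_a\mid X_i)\le\log q-\frac1q\log\frac q{q-1}\le\log q-q^{-2}.
\]
As $Y_a$ and $Y_b$ determine $X_i$, we also have $H(X_i\mid Y_b)\le H(Y_a)$. Therefore
\[
  I(Y_a;X_i)+I(Y_b;X_i)\ge\big(H(Y_a)-H(Y_a\mid X_i)\big)+\big(\log q-H(Y_a)\big)\ge q^{-2}.
\]
The pairs in each $\cP_i$ are disjoint, so by (\ref{eq_information}) at most $nq^2\log q$ pairs are discarded in total.

Second, we discard a pair in $\cP_i$ if it has a member $a$ such that $x_i$ is a function of $x_1,\dots,x_{i-1}$ and $c_a(x)$. Then the $i$th term of the second sum in (\ref{eq_information}) equals $\log q$. For each $a$ this happens for at most one $i$, so at most $n$ further pairs are discarded. Let $\cP_i'$ be the rest of $\cP_i$.

For $0\le i\le s$ let $\Pi_i(a)$ be the partition of $\F_q^s$ into the non-empty fibres of the map $x\mapsto(x_1,\dots,x_i,c_a(x))$. Then $\Pi_i(a)$ is determined by $\Pi_{i-1}(a)$, and $\Pi_s(a)$ does not depend on $a$. For $\{a,b\}\in\cP_i'$ we have
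\begin{equation}
\label{eq_partitions}
  \Pi_i(a)=\Pi_i(b)\qquad\text{and}\qquad\Pi_{i-1}(a)\ne\Pi_{i-1}(b).
\end{equation}
Indeed, $T$ is a Latin square, so $c_a(x)$ and $c_b(x)$ determine each other once $x_i$ is known. If $\Pi_{i-1}(a)=\Pi_{i-1}(b)$ held, then $x_1,\dots,x_{i-1}$ and $c_a(x)$ would determine $c_b(x)$ and hence $x_i$, which we have excluded.

Now let $A$ be uniformly distributed on $[n]$ and put $Z_i=\Pi_i(A)$. Let $W_i$ be the pair in $\cP_i'$ that contains $A$, or $\{A\}$ if there is none. By (\ref{eq_partitions}), $Z_i$ is a function of $W_i$, and $H(Z_{i-1}\mid W_i)=2|\cP_i'|/n$. We conclude
\[
  \log n\ge H(Z_0)=\sum_{i=1}^sH(Z_{i-1}\mid Z_i)\ge\sum_{i=1}^sH(Z_{i-1}\mid W_i)=\frac2n\sum_{i=1}^s|\cP_i'| .
\]
\end{Proof}

\begin{Proposition}
\label{prop_lower}
With $C_q=2q^2\log q+8$ we have, for all $s$ and $k$,
\[
  P_q^*(s,k)\ge\frac{6k}{2+\gamma+C_q/s}.
\]
\end{Proposition}
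\begin{Proof}
Consider a $k$-PIR code of length $n$, where we may assume $n<3k$. Fix $k$ disjoint recovery sets for each $i$, and let $u_i$ of them have size one and $p_i$ of them size two. Counting positions gives
\[
  3k\le n+p_i+2u_i\qquad\text{and}\qquad 2k\le n+u_i .
\]
One code symbol cannot determine two information symbols, so $\sum_iu_i\le n$. We sum the first inequality over $i$ and use Lemma~\ref{lemma_pairs} together with $\log n<\log k+2$. This gives $6k\le n\left(2+(\log k+C_q)/s\right)$. Summing the second inequality gives $6k\le n(3+3/s)$. The first of these bounds proves the claim for $k\le2^s$ and the second proves it for $k\ge2^s$.
\end{Proof}

The proof shows what a matching construction has to look like. For a typical $i$, a proportion $\gamma$ of the positions has to be covered by recovery sets of size two, and almost all other positions by recovery sets of size three. We first provide the triples.

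\begin{Definition}
Let $(g_\omega)_{\omega\in\Omega}$ be a list of $M=|\Omega|$ vectors in $\F_q^t$. The \emph{value} of a triple $(\omega_0,\omega_1,\omega_2)\in\Omega^3$ is $g_{\omega_0}+g_{\omega_1}+g_{\omega_2}$. A \emph{matching} is a subset of $\Omega^3$ on which each of the three projections to $\Omega$ is injective. It is \emph{perfect} if it has $M$ elements. The list is \emph{$\varepsilon$-good} if for each $i\in[t]$ there is a matching of at least $(1-\varepsilon)M$ triples whose values are non-zero multiples of $e_i$.
\end{Definition}

An $\varepsilon$-good list stays $\varepsilon$-good if coordinates are deleted. Our first example is the replicated secret sharing scheme for polynomials of degree two from \cite{bik}.

\begin{Lemma}
\label{lemma_quadratic}
There is a $0$-good list of $q^{4\lceil\sqrt t\rceil}$ vectors in $\F_q^t$.
\end{Lemma}
\begin{Proof}
We may assume $t=m^2$ and identify $\F_q^t$ with the space of $m\times m$ matrices. Let $\Omega$ consist of all pairs $(y,y')$ with $y=(u,v)$ and $y'=(u',v')$ in $\F_q^m\times\F_q^m$, and put
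\[
  g_{(y,y')}=uv^\top+uv'^\top+u'v^\top .
\]
Fix $a,b\in[m]$. The triples $\big((y_0,y_1),(y_1,y_2),(y_2,y_0)\big)$ with $y_0+y_1+y_2=(e_a,e_b)$ form a perfect matching. Writing $y_j=(u_j,v_j)$, each of them has the value $(u_0+u_1+u_2)(v_0+v_1+v_2)^\top=e_ae_b^\top$.
\end{Proof}

In a general LDC the recovery sets cover only a small part of the positions. This can be repaired by passing to sums of several columns.

\begin{Lemma}
\label{lemma_boost}
If there is a $(3,\delta)$-LDC of dimension $s$ and length $L$ over $\F_q$, then for each integer $r\ge1$ there is a $(1-\delta/2)^r$-good list of $(3q^2L)^r$ vectors in $\F_q^s$.
\end{Lemma}
\begin{Proof}
Append $2L$ zero columns to obtain columns $g_1,\dots,g_{3L}$. We shrink the given recovery sets to minimal ones and fill them up with zero columns. Then each $i$ has at least $\delta L$ disjoint sets $\{a_0,a_1,a_2\}$ of size three with $e_i=\sum_j\alpha_jg_{a_j}$, where all $\alpha_j$ are non-zero.

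Put $\Omega=[3L]\times\F_q\times\F_q$ and assign the vector $\lambda g_a$ to $(a,\lambda,\mu)$. The triples
\[
  \big((a,\lambda,\mu),(a,\mu,\nu),(a,\nu,\lambda)\big)\qquad\text{with }a\in[3L]\text{ and }\lambda+\mu+\nu=0
\]
form a perfect matching $\cM_0$ in which all values are zero. For $i\in[s]$ we modify it as follows. For each of the sets $\{a_0,a_1,a_2\}$ chosen for $i$, we replace the $3q^2$ triples with $a\in\{a_0,a_1,a_2\}$ by the three cyclic shifts of the triples
\[
  \big((a_0,\lambda\alpha_0,\mu),(a_1,\lambda\alpha_1,\mu),(a_2,\lambda\alpha_2,\mu)\big)\qquad\text{with }\lambda,\mu\in\F_q .
\]
These have value $\lambda e_i$. The result is a perfect matching $\cM_i$ whose values are multiples of $e_i$, and a proportion of at least $\delta(1-1/q)\ge\delta/2$ of them is non-zero.

To each element of $\Omega^r$ we assign the sum of the vectors of its entries. A triple of elements of $\Omega^r$ is the same as a sequence $(\tau_1,\dots,\tau_r)$ of triples in $\Omega^3$, and its value is the sum of their values. Call the sequence \emph{admissible} if for each $l$ we have $\tau_l\in\cM_i$ when $\tau_1,\dots,\tau_{l-1}$ all have value zero, and $\tau_l\in\cM_0$ otherwise. If one of the three components in $\Omega^r$ is prescribed arbitrarily, then $\tau_1,\tau_2,\dots$ are uniquely determined one after the other. Hence the admissible sequences form a perfect matching. An admissible sequence contains at most one triple of non-zero value, and the proportion of those that contain none is at most $(1-\delta/2)^r$.
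\end{Proof}

\begin{Corollary}
\label{cor_L}
We have $L_q(s)\le3q^{4\lceil\sqrt s\rceil}$. For fixed even $q$ we have $L_q(s)\le\exp\exp O\!\left(\sqrt{\log s\log\log s}\right)$.
\end{Corollary}
\begin{Proof}
Three copies of an $\varepsilon$-good list are the columns of a $\left(3,\frac{1-\varepsilon}3\right)$-LDC. So the first bound follows from Lemma~\ref{lemma_quadratic}. For the second, read the columns from Theorem~\ref{thm_efremenko} over $\F_q$ and apply Lemma~\ref{lemma_boost} with a constant $r$ such that $(1-\delta/2)^r\le\frac67$.
\end{Proof}

Next we attach a cube to each vector of a good list. The cube supplies the pairs. We twist it in three different ways, so that it cancels in the triples without increasing the number of columns per request.

\begin{Proposition}
\label{prop_upper}
Let $2\le h<s$ and $0\le\varepsilon<1$. If there is an $\varepsilon$-good list of $M$ vectors in $\F_q^{s-h}$, then for all $k$ we have
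\[
  B_q(s,k)\le\frac{6k}{(1-\varepsilon)(2+h/s)}+3s^22^hM .
\]
\end{Proposition}
\begin{Proof}
Let $W=\{0,1\}^h\subseteq\F_q^h$. We choose invertible $h\times h$ matrices $A_0,A_1,A_2$ with $A_0+A_1+A_2=0$ such that $A_jW=\{0,\alpha_j\}^h$ for some $\alpha_j\ne0$. For $q\ge3$ we take the scalar matrices $1$, $\theta$, and $-1-\theta$ with $\theta\notin\{0,-1\}$. For $q=2$ we identify $W$ with $\F_{2^h}$ and take the multiplications by $1$, $\theta$, and $1+\theta$ for a primitive element $\theta$, so that $A_1$ is a Singer cycle.

Let $(g_\omega)_{\omega\in\Omega}$ be the given list. Consider the $3\cdot2^hM$ columns
\[
  (A_jw,\;g_\omega)\in\F_q^h\times\F_q^{s-h},\qquad\text{indexed by }(j,w,\omega)\in\{0,1,2\}\times W\times\Omega .
\]
If $i\le h$, then the columns with fixed $j$ and $\omega$ split into pairs that differ exactly in coordinate $i$. This gives $\frac32\cdot2^hM$ disjoint recovery sets for $i$. If $i>h$, take a matching for coordinate $i-h$ of the list. For each of its triples $(\omega_0,\omega_1,\omega_2)$ and each $w\in W$, the three columns with indices $(j,w,\omega_j)$ add up to a non-zero multiple of $e_i$. This gives at least $(1-\varepsilon)2^hM$ disjoint recovery sets for $i$.

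Now we juxtapose the $s$ codes that arise from cyclic shifts of the coordinates of $\F_q^s$. The resulting code has length $n=3s2^hM$. Each $i$ is in the first case for $h$ shifts and in the second case for $s-h$ shifts. So we obtain a $\kappa$-PIR code with
\[
  \kappa\ge(1-\varepsilon)2^hM\left(\tfrac32h+s-h\right)=(1-\varepsilon)\cdot\frac{2+h/s}{6}\cdot n .
\]
It remains to apply Lemma~\ref{lemma_repeat}.
\end{Proof}

To meet the lower bound we make the cube as large as the error term in Proposition~\ref{prop_upper} permits. If $\log M$ is small compared to $s$, then $h/s$ is close to $\gamma$.

\begin{Theorem}
\label{thm_main}
Fix $q$, let $s\to\infty$, and let $N(s,k)$ be any of $P_q^*(s,k)$, $P_q(s,k)$, $B_q^*(s,k)$, and $B_q(s,k)$. Then
\begin{equation}
\label{eq_main}
  N(s,k)=(1+o(1))\cdot\frac{6k}{2+\min\{1,(\log k)/s\}}
\end{equation}
holds whenever $k=k(s)$ satisfies one of the following conditions:
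\begin{itemize}
\item[(a)] $k\ge q^{5\sqrt s}$, in which case the term $o(1)$ is $O(1/\sqrt s)$ uniformly in $k$;
\item[(b)] $\log k/\log L_q(s)\to\infty$;
\item[(c)] $q$ is even and $k\ge2^{s^\eta}$ for some fixed $\eta>0$.
\end{itemize}
\end{Theorem}
\begin{Proof}
Proposition~\ref{prop_lower} gives the lower bound with relative error $O(1/s)$. For the upper bound suppose that there is an $\varepsilon$-good list of $M$ vectors in $\F_q^s$, that $k\ge12s^3M$, and that $s\ge3$. Put
\[
  h=\min\left\{s-1,\left\lfloor\log\frac{k}{3s^3M}\right\rfloor\right\}.
\]
Then $h\ge2$ and $3s^22^hM\le k/s$. After deleting $h$ coordinates of the list, Proposition~\ref{prop_upper} gives
\begin{equation}
\label{eq_upper}
  \frac{B_q(s,k)}k\le\frac6{(1-\varepsilon)(2+h/s)}+\frac1s,\qquad\text{where}\quad\frac hs\ge\gamma-\frac{\log(6s^3M)}s .
\end{equation}

In case (a) we use Lemma~\ref{lemma_quadratic}, so that $\varepsilon=0$ and $M=q^{4\lceil\sqrt s\rceil}$. Then $k\ge12s^3M$ for large $s$, and the error in (\ref{eq_upper}) is $O(1/\sqrt s)$.

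In case (b) note that $\log L_q(s)=O(\sqrt s)$ by Corollary~\ref{cor_L}. So we can let $r\to\infty$ slowly enough that $r\log L_q(s)=o(\min\{\log k,s\})$. Lemma~\ref{lemma_boost} yields a list with $\varepsilon=(41/42)^r\to0$ and $M=(3q^2L_q(s))^r$. As $L_q(s)\ge s$, we have $\log(12s^3M)=o(\min\{\log k,s\})$. Thus (\ref{eq_upper}) applies and gives the claim.

By Corollary~\ref{cor_L}, condition (c) implies condition (b).
\end{Proof}

\begin{Example}
For $k=2^{s/2}$ the optimal length is $(2.4+o(1))k$ over every fixed field. The binary Griesmer bound only gives $(2+o(1))k$, the direct sum of two simplex codes of dimension $s/2+1$ has length about $4k$, and codes that rely on triples alone need length $3k$.
\end{Example}

\begin{Remark}
\label{rem_range}
For linear codes condition (b) is close to necessary. Consider a linear $k$-PIR code of length $n\le3.5k$. If $t$ of the $k$ recovery sets for some $i$ have size at most three, then $n\ge t+4(k-t)$, so that $t\ge k/6\ge n/21$. Hence $L_q(s)\le n\le3.5k$. In other words, for $k<L_q(s)/3.5$ we have $P_q(s,k)>3.5k$, and (\ref{eq_main}) fails.
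\end{Remark}

\section{The functions $P_q(s,\cdot)$ and $B_q(s,\cdot)$ for fixed $s$}
\label{sec_fixed}

For fixed $s$ the relative error in Theorem~\ref{thm_main} does not vanish, so we take a closer look at linear codes. Over $\F_2$ the bound $n\ge(2-2^{1-s})k$ follows from the minimum distance. Over $\F_q$ the same argument only gives $n\ge(1+q^{-1}+\dots+q^{1-s})k$. We will recover the binary bound over every field by sorting the columns according to their supports.

Consider a linear $k$-PIR code of length $n=P_q(s,k)$, which has no zero columns. For each $i$ fix $k$ disjoint minimal recovery sets. For $\emptyset\ne S\subseteq[s]$ let $n_S$ be the number of columns with support $S$. We put
\[
  E=n-\left(2-2^{1-s}\right)k,\qquad f(S)=n_S-(2k-n),\qquad f(\emptyset)=0 .
\]
Then $\sum_Sf(S)=n-(2^s-1)(2k-n)=2^sE$, so the \emph{excess} $E$ is the mean of the integer-valued function $f$. The \emph{waste} $w_i\ge0$ is the number of columns that are in no recovery set for $i$, plus the sum of $|R|-2$ over the recovery sets $R$ for $i$ with $|R|\ge3$. A \emph{step} is a pair $(T,i)$ with $\emptyset\ne T\subseteq[s]$ and $i\in[s]\setminus T$. Its \emph{drop} is $d(T,i)=\max\{0,f(T)-f(T\cup\{i\})\}$.

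\begin{Lemma}
\label{lemma_waste}
For each $i\in[s]$ we have $f(\{i\})\ge w_i$ and $\sum_Td(T,i)\le2w_i$. If $q=2$, then also
\[
  V_i:=\sum_{T\subseteq[s]\setminus\{i\}}\big|f(T)-f(T\cup\{i\})\big|\le4w_i .
\]
\end{Lemma}
\begin{Proof}
If $u_i$ of the recovery sets for $i$ have size one, then $n=2k-u_i+w_i$. As $u_i\le n_{\{i\}}$, we get $f(\{i\})\ge w_i$.

If a recovery set of size two contains a column with support $T\not\ni i$, then its other column has support $T\cup\{i\}$. So $\sum_Td(T,i)$ is at most the number of columns that vanish in coordinate $i$ and lie in no recovery set of size two. A recovery set $R$ with $|R|\ge3$ contains at most $|R|-1\le2(|R|-2)$ of them, and one of size one contains none. This proves the second claim.

Let $q=2$, and let $z$ be the number of columns equal to $e_i$ that lie in no recovery set for $i$. By minimality all other columns equal to $e_i$ form recovery sets of size one, so $f(\{i\})=w_i+z$. This is the term of $V_i$ for $T=\emptyset$. Over $\F_2$ every recovery set of size two has supports $T$ and $T\cup\{i\}$ for some step $(T,i)$. So the other terms add up to at most the number of columns different from $e_i$ that lie in no such set. Since $|R|\le3(|R|-2)$ for $|R|\ge3$, this number is at most $3w_i-z$.
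\end{Proof}

\begin{Lemma}
\label{lemma_chains}
Let $w=\sum_iw_i$ and $\rho=\max\{2,s-1\}$, and let $E_i$ be the mean of $f$ over the sets that contain $i$. Then
\[
  2^sE\ge\frac{2^s-1}s\left(1-\frac2\rho\right)w\qquad\text{and}\qquad E_i\ge w_i-\frac{2w}{s-1}.
\]
\end{Lemma}
\begin{Proof}
By Lemma~\ref{lemma_waste} the sum of all drops is at most $2w$, and every ordering $(i_1,\dots,i_m)$ of a non-empty set $S$ satisfies
\begin{equation}
\label{eq_chain}
  f(S)\ge w_{i_1}-\sum_{t=1}^{m-1}d\big(\{i_1,\dots,i_t\},i_{t+1}\big).
\end{equation}
We average (\ref{eq_chain}) over the orderings of $S$ and sum over all $S\ne\emptyset$. By symmetry each $w_j$ receives the coefficient $(2^s-1)/s$. Likewise the drops of the $s\binom{s-1}t$ steps with $|T|=t$ receive equal coefficients, and these add up to the number of sets $S$ with $|S|>t$. So the coefficient of a drop is at most $(2^s-1)/(s(s-1))$ for $1\le t\le s-2$, and it equals $1/s$ for $t=s-1$. In both cases it is at most $(2^s-1)/(s\rho)$, which gives the first inequality.

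For the second inequality we average (\ref{eq_chain}) over the orderings with $i_1=i$ and then over all $S\ni i$. For each $1\le t\le s-1$ there are $(s-1)\binom{s-2}{t-1}\ge s-1$ steps with $i\in T$ and $|T|=t$. Their drops receive equal coefficients with sum at most one. So each coefficient is at most $1/(s-1)$.
\end{Proof}

\begin{Theorem}
\label{thm_plotkin}
For all $q$, $s$, and $k$ we have $B_q(s,k)\ge P_q(s,k)\ge\left(2-2^{1-s}\right)k$, with equality throughout if $2^{s-1}$ divides $k$. In particular, $P_q(s,k)/k$ and $B_q(s,k)/k$ tend to $2-2^{1-s}$ as $k\to\infty$, independently of $q$.
\end{Theorem}
\begin{Proof}
Lemma~\ref{lemma_chains} gives $E\ge0$. For the upper bound take $\lceil k/2^{s-1}\rceil$ copies of the cube code and use Lemma~\ref{lemma_cube}.
\end{Proof}

It remains to treat the other residue classes of $k$ modulo $2^{s-1}$. In the Hamming metric \cite{ss} and in the $b$-symbol metric \cite{kurz} the Griesmer bound is attained for large distances, and there it suffices to find one good code per residue class and to append simplex codes. We proceed in this way with cube codes. For $q\ge3$ the remaining building blocks are the Latin bitrades of size $2^{s+1}-2^{j+1}$ described by Potapov \cite{potapov}.

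\begin{Lemma}
\label{lemma_trades}
For $q\ge3$ and $0\le j\le s-2$ we have $P_q\!\left(s,2^s-2^j\right)=2^{s+1}-2^{j+1}-1$.
\end{Lemma}
\begin{Proof}
Call $X\subseteq\F_q^s$ \emph{even} if it meets every line $x+\F_qe_i$ in an even number of points. For each $i$ an even set splits into pairs that differ exactly in coordinate $i$. So if $0\in X$, then the elements of $X\setminus\{0\}$ are the columns of a $\frac{|X|}2$-PIR code. Products of $s$ sets of size two are even, and so are symmetric differences of even sets. Choose $\theta\in\F_q\setminus\{0,1\}$. The set
\[
  X=\{0,1\}^s\;\triangle\;\left(\{0,1\}^j\times\{1,\theta\}^{s-j}\right)
\]
is even, contains $0$, and has $2^{s+1}-2^{j+1}$ elements. The lower bound follows from Theorem~\ref{thm_plotkin}, because $\left(2-2^{1-s}\right)k>2k-2$ for $k<2^s$.
\end{Proof}

\begin{Theorem}
\label{thm_nonbinary}
For $q\ge3$ and $k\ge s^22^s$ we have
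\[
  \left(2-2^{1-s}\right)k\le P_q(s,k)\le B_q(s,k)\le G(s,k)\le\left(2-2^{1-s}\right)k+s-1 .
\]
\end{Theorem}
\begin{Proof}
By Theorem~\ref{thm_plotkin} and (\ref{eq_griesmer}) only $B_q(s,k)\le G(s,k)$ needs a proof. Let $\sigma$ and $J$ be as in (\ref{eq_griesmer}), so that $\sigma\ge2s^2\ge2|J|$. We juxtapose the codes from Lemma~\ref{lemma_trades} for $j\in J$ and $\sigma-2|J|$ cube codes. Among any $k$ requests some symbol occurs at least $k/s\ge s2^s$ times. The codes from Lemma~\ref{lemma_trades} serve $\sum_{j\in J}\left(2^s-2^j\right)<s2^s$ requests for this symbol. The other $(\sigma-2|J|)2^{s-1}$ requests are served by the cube codes. Each of the $\sigma-|J|$ constituents has length $2\kappa-1$, where $\kappa$ is the number of requests that it serves. So the total length is $2k-\sigma+|J|=G(s,k)$.
\end{Proof}

\begin{Example}
For $q\ge3$ the number $G(s,k)$ is not a lower bound. The three sets
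\[
  \{0,1\}^4,\qquad\{1,\theta\}\times\{0,1\}\times\{1,\theta\}^2,\qquad\{0,\theta\}\times\{1,\theta\}\times\{0,1\}^2
\]
have pairwise intersections of sizes $2$, $4$, and $1$, and no common point. Their symmetric difference contains $0$ and has $34$ elements. Thus $P_q(4,17)\le33<34=G(4,17)$.
\end{Example}

Over $\F_2$, where $G(s,k)$ is a lower bound, the only non-empty even set is the whole space. We now show that the Griesmer bound is then missed by an exponential amount, however large $k$ is.

\begin{Theorem}
\label{thm_binary}
There are constants $c_1,c_2>0$ such that the following holds for all sufficiently large $s$. For every $k$ we have
\[
  B_2(s,k)\le\left(2-2^{1-s}\right)k+c_2\cdot\frac{2^s\log s}s .
\]
If $k/2^{s-1}$ has distance at least $\frac14$ from every integer, then
\[
  P_2(s,k)\ge\left(2-2^{1-s}\right)k+c_1\cdot\frac{2^s\log s}s .
\]
\end{Theorem}
\begin{Proof}
For the upper bound we may assume $k<2^{s-1}$, since appending cube codes does not change the excess. Put $t=\lceil4\log s\rceil$. For large $s$, Lemma~\ref{lemma_quadratic} gives a $0$-good list of $M\le s$ vectors in $\F_2^t$. Proposition~\ref{prop_upper} with $h=s-t$ yields
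\[
  B_2(s,k)\le\frac{2k}{1-t/(3s)}+\frac{3\cdot2^s}s\le2k+\frac{(t+3)2^s}s ,
\]
and we have $2k\le\left(2-2^{1-s}\right)k+1$.

For the lower bound let $s\ge16$. The first inequality of Lemma~\ref{lemma_chains} gives $w\le3sE$, and then the second gives $E_i\ge w_i-8E$. The mean of $f$ over the sets that avoid $i$ is at least $E_i-V_i/2^{s-1}$. With Lemma~\ref{lemma_waste} we obtain
\[
  E\ge E_i-\frac{V_i}{2^s}\ge\frac78w_i-8E .
\]
Hence $w_i\le11E$ and $V_i\le44E$ for all $i$. Put $\tau=44E/2^{s-1}$.

We identify the subsets of $[s]$ with the elements of $\{0,1\}^s$. For each integer $\ell$ let $F_\ell$ be the indicator function of $\{S:f(S)\ge\ell\}$ and let $p_\ell$ be its mean. For every $i$ we have
\begin{equation}
\label{eq_influences}
  \sum_\ell\Inf_i(F_\ell)=\frac{V_i}{2^{s-1}}\le\tau .
\end{equation}
Let $m$ be the largest integer with $p_m\ge\frac12$. Then $\sum_\ell\min\{p_\ell,1-p_\ell\}$ is the mean of $|f-m|$, which is at least $|E-m|$. Since $E=k/2^{s-1}-(2k-n)$, our assumption gives $|E-m|\ge\frac14$. Therefore $\sum_\ell p_\ell(1-p_\ell)\ge\frac18$.

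If $\tau>1/\sqrt s$, then $\tau>(\log s)/s$. Otherwise all influences are at most $1/\sqrt s$. Summing the inequality of Theorem~\ref{thm_talagrand} over $\ell$ and using (\ref{eq_influences}), we then get $2s\tau/\log s\ge c_0/8$. In both cases $E=2^{s-1}\tau/44$ is at least a constant multiple of $2^s(\log s)/s$.
\end{Proof}

\section{Conclusion}
\label{sec_conclusion}

Theorem~\ref{thm_main} determines the minimum length of PIR and batch codes up to a factor $1+o(1)$ as soon as $k$ grows faster than every power of $L_q(s)$. By Remark~\ref{rem_range}, a solution for all smaller $k$ would also determine the length of linear $3$-query locally decodable codes up to a polynomial, which is a well-known open problem. For fixed $s$ and large $k$, the excess of optimal linear codes over $\left(2-2^{1-s}\right)k$ is less than $s$ if $q\ge3$, and its largest value has order $2^s\log s/s$ if $q=2$. We have not determined the exact excess in every residue class. For $q\ge3$ we also do not know whether non-linear codes can beat the bound of Theorem~\ref{thm_plotkin}. By Proposition~\ref{prop_lower} they can save at most a proportion $O(1/s)$ of the length.

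\end{document}
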